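\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\MCG}{\mathrm{MCG}}

\begin{document}

\title[The Kashaev groupoid and quantum Borel algebras]{Linear representations of the Kashaev groupoid from quantum Borel algebras at root of unity}
\author{Claude}
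\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~K.~Kim obtained projective representations of a Kashaev-type groupoid of a polygon from the quantum torus at an odd root of unity. We replace the quantum torus by the quantum Borel algebra of any simple Lie algebra and the polygon by any marked surface, and we normalize the operators ${\bf A}$ and ${\bf T}$ so that all consistency relations hold without constants. In rank one, even roots of unity are allowed too. For punctured surfaces of positive genus this gives finite dimensional linear representations of the whole mapping class group; in genus at least two, non-separating Dehn twists act with infinite order. We also compute the tetrahedral symmetries of ${\bf T}$ and their square roots. This proves the conjecture of Geer, Kashaev and Turaev that quantum Borel algebras yield $\widehat\Psi$-systems, and hence Kashaev-type invariants of links in $3$-manifolds.
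\end{abstract}

\maketitle
\tableofcontents

\section{Background and introduction}

Kashaev's quantization of Teichm\"uller space \cite{K98} is organized by {\em dotted triangulations} of a surface: ideal triangulations whose triangles are numbered and have a distinguished corner. Changes of dotted triangulations form the {\em Kashaev groupoid}. It is generated by the rotation ${\bf A}_t$ of the dot of a triangle $t$, the flip ${\bf T}_{st}$ of the edge between two suitably dotted triangles, and the renumberings ${\bf P}$. These moves satisfy
\begin{equation}\label{eq:Kashaev}
\begin{gathered}
{\bf A}_t^3=\id,\qquad {\bf T}_{st}{\bf T}_{rs}={\bf T}_{rs}{\bf T}_{rt}{\bf T}_{st},\\
{\bf A}_s{\bf T}_{st}{\bf A}_t={\bf A}_t{\bf T}_{ts}{\bf A}_s,\qquad
{\bf T}_{st}{\bf A}_s{\bf T}_{ts}={\bf A}_s{\bf A}_t{\bf P}_{(st)}.
\end{gathered}
\end{equation}
The quantization represents them by operators obeying \eqref{eq:Kashaev} up to constants. Frenkel and Kim \cite{FK} showed that these operators come from the representation theory of the Borel subalgebra of $\mathcal{U}_q(\mathfrak{sl}_2)$.

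At a root of unity there is a finite dimensional version, which goes back to Kashaev \cite{K98,K00}; see also Bai \cite{Bai}. Kim \cite{Kim} derived it from the same Hopf algebra, there called the quantum torus, with $q^2$ of odd order. Edges are labeled by irreducible representations, a triangle stands for a multiplicity space, ${\bf T}$ is the $6j$-symbol, and ${\bf A}$ comes from duality. The main theorem of \cite{Kim} says that, for a {\em polygon}, these operators give a {\em projective} representation of a groupoid of `sane' labeled triangulations. Kim found that in this framework some flips are impossible already on the once-punctured torus. He asked how much of the mapping class group can be represented in higher genus, and whether Borel subalgebras of higher rank can be used.

In rank one, the most complete result that we know is due to Ishibashi \cite{Ish1,Ish2}. For odd order and any marked surface he constructs explicit operators, closely related to those of Baseilhac and Benedetti \cite{BB}, and he can arrange that the pentagon relation has no phase. His representation is still projective, because the last relation in \eqref{eq:Kashaev} carries a constant. In higher rank, Geer, Kashaev and Turaev \cite{GKT} conjectured that quantum groups and their Borel subalgebras at odd roots of unity give rise to {\em $\widehat\Psi$-systems}, the structure on $6j$-symbols behind Kashaev's link invariant. They proved this for the Borel subalgebra of $\mathcal{U}_q(\mathfrak{sl}_2)$, and Geer and Patureau-Mirand \cite{GP} proved it for the full quantum groups. Karemera \cite{Kar} treated a one-parameter family of modules over an algebra related to $\mathfrak{sl}_3$. The other Borel subalgebras are left open in \cite{GKT}, and we know of no later solution.

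In the present paper we work with the quantum Borel algebra of an arbitrary simple Lie algebra. Our main result, Thm.\ref{thm:main}, gives a {\em linear} representation of the groupoid of sane dotted triangulations of {\em any} marked surface with a flat Borel connection. It compares any two sane triangulations, whether or not they are joined by flips through sane ones. For the quantum torus it also covers even order, and it contains Kim's theorem with the constants removed (Cor.\ref{cor:Kim}). In Thm.\ref{thm:MCG} we deduce finite dimensional linear representations of the whole mapping class group of a punctured surface of positive genus. In genus at least two, non-separating Dehn twists are not diagonalizable in them. Finally, Thm.\ref{thm:GKT} proves the conjecture of \cite{GKT} for the Borel subalgebras of all types.

The way we glue triangles is borrowed from string-net theory \cite{Kir}. The use of projective modules as colors is taken from \cite{CGP,MSWY}, and group-graded versions appear in \cite{GP,CGHP}. The three-dimensional theories of \cite{GP,CGHP} require a spherical structure, which is not available here because the Borel algebra is not unimodular. As a substitute we use operators $u_i$ which are a concrete form of the twisted traces of \cite{GKP,FG}. The steps particular to the Borel algebra are the equality of all multiplicities (Prop.\ref{prop:dim}), the removal of signs (Lem.\ref{lem:pairings}, Lem.\ref{lem:sign}), and the construction of square roots of the $u_i$ compatible with duality (Lem.\ref{lem:s}).

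\section{Representations of the quantum Borel algebra at root of unity}

\subsection{Weights and irreducible representations}

Let $\mathfrak{g}$ be a complex simple Lie algebra of rank $r$ with $\nu$ positive roots, whose half sum is $\rho$. Short roots have square length $2$. Fix a lattice $\Lambda$ between the root lattice $Q$ and the weight lattice $P$. We are always in one of two cases:
\begin{itemize}
\item[] {\em odd case:} $N\ge3$ is odd, prime to $3$ in type $G_2$, and $q$ has order $N$;
\item[] {\em even case:} $\mathfrak{g}=\mathfrak{sl}_2$, $\Lambda=Q$, $N$ is even, and $q^2$ has order $N$.
\end{itemize}

\begin{definition}[quantum Borel algebra]
The Hopf algebra $\B$ is generated by group-like elements $K_\mu$ $(\mu\in\Lambda)$ with $K_\mu K_{\mu'}=K_{\mu+\mu'}$ and by elements $E_\alpha$ ($\alpha$ a simple root), subject to the quantum Serre relations and
$$
K_\mu E_\alpha=q^{(\mu,\alpha)}E_\alpha K_\mu,\qquad
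\Delta E_\alpha=E_\alpha\ot K_\alpha+1\ot E_\alpha,\qquad S(E_\alpha)=-E_\alpha K_{-\alpha}.
$$
\end{definition}

For $\mathfrak{sl}_2$ and $\Lambda=Q$ this is the quantum torus of \cite{Kim}, which depends only on $q^2$. We grade $\B$ by $\deg E_\alpha=\alpha$, $\deg K_\mu=0$. Let $E_\beta$ be the root vectors, and write $E^m=\prod_{\beta>0}E_\beta^{m_\beta}$ for their ordered monomials. The following is elementary in the even case.

\begin{proposition}[\cite{DK,DKP1}]\label{prop:DKP}
The algebra $\B$ is a domain with basis $K_\mu E^m$. The elements $K_\mu^N$ and $E_\beta^N$ generate a central Hopf subalgebra $Z$. The group $G=\mathrm{Spec}\,Z$ is isomorphic to a Borel subgroup of a connected group with Lie algebra $\mathfrak{g}$. If $\Omega$ is a set of representatives of $\Lambda/N\Lambda$, the $K_\mu E^m$ with $\mu\in\Omega$ and $0\le m_\beta<N$ form a basis of $\B$ over $Z$. \qed
\end{proposition}

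As in \cite{Kim}, we call the elements $g\in G$ {\em weights}. Let $\B_g$ be the quotient of $\B$ by the ideal generated by the corresponding maximal ideal of $Z$. A {\em representation of weight $g$} is a finite dimensional $\B_g$-module. Weights multiply under tensor product and are inverted by duality. The group-like element
$$
\kappa:=K_{2\rho}^{\,1-N}\qquad\text{satisfies}\qquad S^2(h)=\kappa h\kappa^{-1}\quad(h\in\B),
$$
so left and right duals are isomorphic.

\begin{definition}
A weight $g$ is {\em non-singular} if $\B_g$ is semisimple. The set of non-singular weights is $G^\circ$. For $g\in G^\circ$ let $\{V_i\}_{i\in I_g}$ be representatives of the irreducible representations of weight $g$. Put $I=\bigsqcup_{g\in G^\circ}I_g$, and define an involution of $I$ by $V_{i^*}\cong V_i^*$.
\end{definition}

The involution makes sense because $S$ induces an anti-isomorphism $\B_g\to\B_{g^{-1}}$. For the quantum torus, $g$ is non-singular exactly when $E_\alpha^N(g)\neq0$, as in \cite{Kim}.

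\begin{lemma}[structure of the non-singular fibers]\label{lem:fibers}
The set $G^\circ$ is Zariski open and dense. There are integers $n,c$ with $cn^2=N^{\nu+r}$ such that $\B_g\cong\mathrm{Mat}_n(\C)^{c}$ for all $g\in G^\circ$. The sets $I_g$ are the fibers of a connected \'etale covering of $G^\circ$.
\end{lemma}

\begin{proof}
Let $\mathfrak{d}\in Z$ be the discriminant of the regular trace form of $\B$ over $Z$. In characteristic zero, $\B_g$ is semisimple if and only if $\mathfrak{d}(g)\ne0$. The algebra $\B\ot_Z\mathrm{Frac}\,Z$ is a finite dimensional domain, hence a division algebra, so $\mathfrak{d}\neq0$. Now $\B[\mathfrak{d}^{-1}]$ is separable over $Z[\mathfrak{d}^{-1}]$. It is therefore Azumaya over its center, and the center is finite \'etale over $Z[\mathfrak{d}^{-1}]$ \cite[Ch.~II]{DI}. Both commutative rings are domains, so both ranks are constant.
\end{proof}

For the quantum torus $n=N$ and $c=1$. If $\Lambda=P$ and $N$ is also prime to the coefficients of the highest root, then by \cite{DKP2} (see \cite[\S2.3]{BG})
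\begin{equation}\label{eq:nc}
n=N^{(\nu+r_0)/2},\qquad c=N^{r-r_0},\qquad r_0:=\mathrm{rank}(1-w_0),
\end{equation}
where $w_0$ is the longest element of the Weyl group. Our proofs do not use \eqref{eq:nc}.

We call a representation of any weight $g$ {\em projective} if it is a projective $\B_g$-module. This is automatic for $g\in G^\circ$.

\begin{lemma}[projective representations]\label{lem:proj}
Let $X,Y$ be representations of some weights, with $X$ projective. Then $X\ot Y$, $Y\ot X$ and $X^*$ are projective.
\end{lemma}

\begin{proof}
The functor $\Hom_\B(X\ot Y,-)\cong\Hom_\B(X,-\ot Y^*)$ is exact on representations of the weight of $X\ot Y$. The case of $Y\ot X$ is similar. Finally $X^*$ is a direct summand of $X^*\ot X\ot X^*$.
\end{proof}

\subsection{The multiplicity spaces}

The algebra $\B_1$ is graded and finite dimensional, so the $E_\alpha$ generate a nilpotent ideal in it. Its irreducible representations are thus the characters $\chi\in\Gamma:=\Hom(\Lambda/N\Lambda,\C^\times)$. For $\beta\in Q$ put $\chi_\beta(K_\mu)=q^{(\mu,\beta)}$. For statements about dimensions we will assume:
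\begin{equation}\label{eq:star}
\text{the characters $\chi_\alpha$ of the simple roots generate $\Gamma$.}
\end{equation}
This holds for $\Lambda=P$ and for the quantum torus.

\begin{lemma}[cf.~\cite{BG}]\label{lem:transitive}
For $g\in G^\circ$, the group $\Gamma$ acts transitively on $I_g$ by $V\mapsto\chi\ot V$.
\end{lemma}

\begin{proof}
For $j,j'\in I_g$ the representation $V_j\ot V_{j'}^*$ has weight $1$, so it contains a character $\chi$. Then $\Hom_\B(\chi\ot V_{j'},V_j)\ne0$.
\end{proof}

For $i,j,k\in I$ define the {\em multiplicity space} $M_{i,j}^k:=\Hom_\B(V_k,V_i\ot V_j)$. Suppose that $g,h,gh$ are non-singular, $i\in I_g$ and $k\in I_{gh}$. Since $M^k_{i,j}\cong\Hom_\B(V_{i^*}\ot V_k,V_j)$, counting dimensions gives
\begin{equation}\label{eq:sum}
\textstyle\sum_{j\in I_h}\dim M_{i,j}^k=n.
\end{equation}

\begin{proposition}[all multiplicities are equal]\label{prop:dim}
Assume \eqref{eq:star}. If $g,h,gh$ are non-singular, then $\dim M_{i,j}^k=n/c$ for all $i\in I_g$, $j\in I_h$, $k\in I_{gh}$.
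\end{proposition}

\begin{proof}
The indecomposable projective $\B_1$-modules are induced from the characters $\chi$ of $\Lambda/N\Lambda$. By Prop.\ref{prop:DKP}, the composition factors of such a module add up to $\chi\prod_{\beta>0}(1+\chi_\beta+\dots+\chi_\beta^{N-1})\in\Z[\Gamma]$. This element is fixed by multiplication by each $\chi_\alpha$, hence by $\Gamma$. So every character occurs exactly $n^2/|\Gamma|$ times in the projective module $V_{i^*}\ot V_i$.

Put $m_{jk}=\dim M^k_{i,j}$. For $j,j'\in I_h$, semisimplicity and Lem.\ref{lem:transitive} give
$$
\sum_k m_{jk}m_{j'k}=\dim\Hom_\B(V_j,V_{i^*}\ot V_i\ot V_{j'})
=\frac{n^2}{|\Gamma|}\,\#\{\chi:\chi\ot V_{j'}\cong V_j\}=\frac{n^2}{c}.
$$
Hence $\sum_k(m_{jk}-m_{j'k})^2=0$. So $m_{jk}$ does not depend on $j$, and \eqref{eq:sum} gives its value.
\end{proof}

\subsection{The $6j$-symbol ${\bf T}$}

Let $i,j,k,l\in I$ have weights $g_1,g_2,g_3,g_1g_2g_3$, and suppose that $g_1g_2$ and $g_2g_3$ are non-singular. By semisimplicity we have isomorphisms
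\begin{equation}\label{eq:T}
\bigoplus_{m\in I_{g_1g_2}}M_{m,k}^l\ot M_{i,j}^m\ \longrightarrow\ \Hom_\B(V_l,V_i\ot V_j\ot V_k)\ \longleftarrow\bigoplus_{m'\in I_{g_2g_3}}M_{j,k}^{m'}\ot M_{i,m'}^l,
\end{equation}
given by $f_1\ot f_2\mapsto(f_2\ot1)f_1$ and $f_3\ot f_4\mapsto(1\ot f_3)f_4$. We define ${\bf T}$ as the first map followed by the inverse of the second.

\section{The order three operator}

\subsection{Rotation and gluing of invariant tensors}

We first write out the part of the calculus of pivotal categories that we need. Let $\Inv(U)$ be the invariant subspace of $U$. A tensor $x\in U\ot W$ is invariant if and only if $(S(h)\ot1)x=(1\ot h)x$ for all $h\in\B$. A {\em pairing} is a non-degenerate invariant form $d:X\ot X'\to\C$; here invariance means $d(h\xi\ot\xi')=d(\xi\ot S(h)\xi')$. From these criteria and $S^2(h)=\kappa h\kappa^{-1}$ we see that
$$
\tau_U:\Inv(U\ot W)\to\Inv(W\ot U),\qquad\textstyle\sum u\ot w\mapsto\sum w\ot\kappa^{-1}u,
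$$
is well defined, and that $\bar d(\xi'\ot\xi):=d(\xi\ot\kappa\xi')$ is a pairing on $X'\ot X$.

Since $\kappa$ is group-like, $\bar{\bar d}=d$ and $\tau_{U\ot U'}=\tau_{U'}\tau_U$, and the full rotation $(\kappa^{-1})^{\ot m}$ is the identity on $\Inv(X_1\ot\dots\ot X_m)$. Thus a polygon $p$ whose sides carry $X_1,\dots,X_m$ in counterclockwise order has a well-defined space
$$
\langle p\rangle:=\Inv(X_1\ot\dots\ot X_m),
$$
the $m$ choices of a first side being identified by rotations. Rotations commute with intertwiners, so an intertwiner can be applied to any one side of $p$.

For $x\in\Inv(U\ot X)$ and $y\in\Inv(X'\ot W)$, define their {\em gluing} $x\circ_dy:=(1\ot d\ot1)(x\ot y)\in\Inv(U\ot W)$. Define $\hat y:X\to W$ by $\hat y(\xi)=(d\ot1)(\xi\ot y)$.

\begin{lemma}[gluing lemma]\label{lem:gluing}
The map $y\mapsto\hat y$ is an isomorphism $\Inv(X'\ot W)\to\Hom_\B(X,W)$, and
$$
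x\circ_dy=(1\ot\hat y)x,\qquad\tau_U(x\circ_dy)=(\tau_{X'}y)\circ_{\bar d}(\tau_Ux).
$$
\end{lemma}

\begin{proof}
The first assertion is the duality adjunction, and the first formula is the definition. Write $x=\sum u\ot\xi$ and $y=\sum\xi'\ot w$. Since $\bar d(\kappa^{-1}\xi'\ot\xi)=d(\xi\ot\xi')$, both sides of the second formula equal $\sum d(\xi\ot\xi')\,w\ot\kappa^{-1}u$.
\end{proof}

So gluing two polygons along a side is symmetric in the two polygons. Seen from either of them, it amounts to applying an intertwiner to that side.

\subsection{Pairings with the dual representations}

\begin{lemma}[symmetric choice of pairings]\label{lem:pairings}
There are pairings $d_i:V_i\ot V_{i^*}\to\C$ such that $d_{i^*}=\bar d_i$ for all $i\in I$.
\end{lemma}

\begin{proof}
If $i\ne i^*$, choose $d_i$ for one member of the pair and put $d_{i^*}=\bar d_i$. Let $i=i^*$, and let $d$ be a pairing on $V_i\ot V_i$. By Schur's lemma $\bar d=\epsilon d$ with $\epsilon=\pm1$. We must show $\epsilon=1$.

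In the odd case $n$ is odd, by Lem.\ref{lem:fibers}. Comparing Gram determinants gives $\epsilon=\epsilon^n=\det(\kappa|V_i)$. Every $K_\mu$ preserves $d$, so it has determinant $\pm1$. As $\kappa$ is the square of $K_{(1-N)\rho}$, we get $\epsilon=1$.

In the even case the weight of $V_i$ is non-singular of order two, which forces $K_\alpha^N=-1$ on $V_i$. So $\kappa=-K_\alpha$, and the eigenvalues of $K_\alpha$ are the odd powers of $q$, each occurring once. Take $v\neq0$ with $K_\alpha v=q^{-1}v$. Then $E_\alpha v$ spans the $q$-eigenspace, so $a:=d(v\ot E_\alpha v)\ne0$. Both $d(E_\alpha v\ot v)=d(v\ot S(E_\alpha)v)$ and $\bar d(E_\alpha v\ot v)=d(v\ot\kappa E_\alpha v)$ equal $-qa$.
\end{proof}

We fix such pairings. Let $b_i\in\Inv(V_i\ot V_{i^*})$ be the canonical element of $d_{i^*}$, so that
\begin{equation}\label{eq:zigzag}
(1\ot d_{i^*})(b_i\ot1)=\id_{V_i}=(d_i\ot1)(1\ot b_{i^*}).
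\end{equation}

\subsection{The operator ${\bf A}$}

Identify
\begin{equation}\label{eq:MInv}
M_{i,j}^k\cong\Inv(V_i\ot V_j\ot V_{k^*}),\qquad f\mapsto(f\ot1)b_k.
\end{equation}
We define ${\bf A}:M_{i,j}^k\to M_{j,k^*}^{i^*}$ to be the rotation $\tau_{V_i}$.

\begin{proposition}[order three relation]\label{prop:A}
We have ${\bf A}^3=\id$, and
$$
{\bf A}f=(d_{i^*}\ot1\ot1)(1\ot f\ot1)(1\ot b_k).
$$
\end{proposition}

\begin{proof}
The full rotation is the identity. The formula follows from $d_i(\kappa^{-1}v\ot\xi)=d_{i^*}(\xi\ot v)$, which is Lem.\ref{lem:pairings}.
\end{proof}

\section{Representation of the Kashaev groupoid}

\subsection{Graphical encoding}

A {\em marked surface} $\Sigma$ is a compact connected oriented surface with a finite non-empty set of marked points that meets every boundary component. Interior marked points play the role of punctures. A {\em cell decomposition} is a decomposition of $\Sigma$ into polygons with at least three sides, whose vertex set is the set of marked points; it is taken up to isotopy. Two sides of one polygon may be the same edge. We assume that $\Sigma$ has a triangulation. The group $\MCG(\Sigma)$ consists of the isotopy classes of orientation-preserving homeomorphisms that preserve the marked set and fix the boundary.

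\begin{theorem}[\cite{Har,Hat}; see {\cite[\S3]{FST}}]\label{thm:Harer}
Any two triangulations of $\Sigma$ are joined by flips. All relations among flips follow from the relation that a flip and its reverse cancel, and from the squares and pentagons formed by the triangulations refining a cell decomposition with two edges fewer. \qed
\end{theorem}

\begin{definition}[weightings]
A {\em weighting} $\bg$ assigns an element of $G$ to each homotopy class of paths in $\Sigma$ between marked points, multiplicatively under concatenation. Homotopies may cross marked points. A cell decomposition is {\em sane} for $\bg$ if all its edges have non-singular weights.
\end{definition}

In terms of one triangulation, a weighting is a labeling of {\em oriented} edges with $\bg(\bar e)=\bg(e)^{-1}$ and with product $1$ around each triangle.

Fix $\bg$. For each boundary edge $e$, with the boundary orientation, fix a projective representation $X_e$ of weight $\bg(e)$. Let $D$ be any cell decomposition, sane or not. A {\em color} of an oriented interior edge $e$ is a triple $(X_e,X_{\bar e},d)$, where $X_e$ and $X_{\bar e}$ are projective of weights $\bg(e)$ and $\bg(\bar e)$, and $d$ is a pairing between them. We regard $(X_{\bar e},X_e,\bar d)$ as the same color, read on $\bar e$. When all interior edges are colored, each counterclockwise side of a polygon $p$ carries a representation, so $\langle p\rangle$ is defined.

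\begin{definition}[state space]\label{def:V}
Let $\V(D,\bg)$ be the quotient of $\bigoplus_{\rm colorings}\bigotimes_p\langle p\rangle$ by the following relations. Let $(X,X',d)$ and $(Y,Y',d')$ be colors of an interior edge $e$. Let $f:X\to Y$ be an intertwiner and $f^\dagger:Y'\to X'$ its adjoint. Let $v$ be an element of $\bigotimes_p\langle p\rangle$ formed with $X$ on the side $e$, with $Y'$ on the side $\bar e$, and with any colors on the other edges. Then $fv$ is identified with $f^\dagger v$.
\end{definition}

Intertwiners commute with $\kappa$, so the relations do not depend on the orientation of $e$. If $\bg(e)$ is non-singular, every color of $e$ is a direct sum of the colors $(V_i,V_{i^*},d_i)$. By Schur's lemma, summing over the colors of $e$ and imposing the relations at $e$ then amounts to taking the direct sum over $i\in I_{\bg(e)}$.

\subsection{The consistency relations}

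\begin{lemma}[erasing an edge]\label{lem:erase}
If an edge $e$ of $D$ separates two different polygons, gluing along $e$ induces an isomorphism $\V(D,\bg)\to\V(D\setminus e,\bg)$.
\end{lemma}

\begin{proof}
Fix the colors of the other edges. Let $U$ and $W$ be the tensor products over the remaining sides of the polygons containing the sides $e$ and $\bar e$. By Lem.\ref{lem:gluing}, the two polygons contribute
\begin{equation}\label{eq:Yoneda}
\Big(\bigoplus_X\Inv(U\ot X)\ot\Hom_\B(X,W)\Big)\Big/\big((1\ot f)x\ot\varphi-x\ot\varphi f\big),
\end{equation}
and gluing is the map $x\ot\varphi\mapsto(1\ot\varphi)x$ to $\Inv(U\ot W)$. The representation $W$ has weight $\bg(e)$, because the weights around a polygon multiply to $1$. By Lem.\ref{lem:proj}, it and its dual are projective. So $X=W$ occurs in the sum, and $x\mapsto x\ot\id_W$ is inverse to gluing. Both maps commute with intertwiners applied to the other sides, so they respect the relations at the other edges.
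\end{proof}

\begin{proposition}[comparison of triangulations]\label{prop:comparison}
To the flip of an edge of a triangulation, assign the map that erases this edge, followed by the inverse of the map that erases the new edge. For any triangulations $D,D'$, the composite $\V(D,\bg)\to\V(D',\bg)$ along a sequence of flips depends only on $D$ and $D'$.
\end{proposition}

\begin{proof}
Let $D$ refine a cell decomposition $D_0$. The additional edges are diagonals of polygons of $D_0$, so Lem.\ref{lem:erase} allows us to erase them in any order. Two consecutive erasures commute. This is clear if they involve four different polygons. Otherwise they glue two polygons onto different sides of a third one. By Lem.\ref{lem:gluing} they then apply intertwiners to two different tensor factors of the space of the third polygon.

We thus have a well-defined isomorphism $\V(D,\bg)\to\V(D_0,\bg)$. These isomorphisms commute with the flips between triangulations refining $D_0$, so every cycle of such flips gives the identity. By Thm.\ref{thm:Harer}, these cycles generate all relations.
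\end{proof}

\subsection{The groupoid of sane dotted triangulations}

Number the sides of a dotted triangle $t$ counterclockwise as $t_1,t_2,t_3$, with $t_3$ opposite to the dot. The move ${\bf A}_t$ changes $(t_1,t_2,t_3)$ to $(t_2,t_3,t_1)$. The move ${\bf T}_{st}$ applies when $t_3$ is glued to $s_1$, and flips this edge. It keeps the sides $t_1$ and $s_2$, and afterwards $s_3$ is glued to $t_2$.

Let $\mathcal{K}(\Sigma,\bg)$ be the groupoid whose objects are all dotted triangulations that are sane for $\bg$, with exactly one morphism from any object to any other. Fix $i(e)\in I_{\bg(e)}$ for each boundary edge. A {\em state} of a sane triangulation extends this to a choice of $i(e)\in I_{\bg(e)}$ for all oriented edges, with $i(\bar e)=i(e)^*$.

\begin{theorem}[main result: linear representation of the Kashaev groupoid]\label{thm:main}
Let $\B$ be a quantum Borel algebra, in the odd or the even case, let $\Sigma$ be a marked surface, and let $\bg$ be a weighting. There is a functor from $\mathcal{K}(\Sigma,\bg)$ to finite dimensional vector spaces with the following properties.
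\begin{enumerate}
\item It sends a sane dotted triangulation to
\begin{equation}\label{eq:space}
\bigoplus_{{\rm states}\ i}\ \bigotimes_t M_{i(t_1),\,i(t_2)}^{\,i(t_3)^*}.
\end{equation}
\item It sends ${\bf A}_t$ to ${\bf A}$ on the factor $t$, sends ${\bf T}_{st}$ to ${\bf T}$ on the factors $s,t$, and sends renumberings to permutations of the factors. In particular, these operators satisfy \eqref{eq:Kashaev} with no constants.
\item Each $\phi\in\MCG(\Sigma)$ identifies the functors for $\bg$ and $\phi\bg$, compatibly with composition. So the stabilizer of $\bg$ acts linearly on \eqref{eq:space}.
\item If \eqref{eq:star} holds, \eqref{eq:space} has dimension $c^{\mathsf e}(n/c)^{\mathsf t}$, where $\mathsf e$ and $\mathsf t$ are the numbers of interior edges and of triangles.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $X_e=V_{i(e)}$ on the boundary. Let $D$ be sane and dotted. The remark after Def.\ref{def:V}, together with \eqref{eq:MInv}, identifies \eqref{eq:space} with $\V(D,\bg)$. No orientation of the edges is needed for this, by Lem.\ref{lem:pairings}. Through these identifications, Prop.\ref{prop:comparison} defines a functor satisfying (1).

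Moving a dot or renumbering does not change $\V(D,\bg)$. It changes the identification by a rotation, which is ${\bf A}$, or by a permutation. Next, by \eqref{eq:zigzag}, gluing a triangle with the vector $(f\ot1)b_m$ along its third side onto a side carrying $V_m$ applies $f$ to that side. Hence the two erasures that define the flip ${\bf T}_{st}$ are the two maps in \eqref{eq:T}. This proves (2).

A homeomorphism carries the colored polygons of $(D,\bg)$ to those of $(\phi D,\phi\bg)$, and it commutes with erasing edges. This proves (3). Part (4) follows from Prop.\ref{prop:dim}, since there are $c^{\mathsf e}$ states.
\end{proof}

For example, under the hypotheses of \eqref{eq:nc} and with $w_0=-1$, there is a single state, and each triangle contributes a space of dimension $N^{(\nu+r)/2}$.

\begin{corollary}[removal of the constants in \cite{Kim}]\label{cor:Kim}
The projective representation of the sane LD-groupoid of a polygon constructed in \cite{Kim} becomes linear when each operator ${\bf A}$ is multiplied by a suitable scalar.
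\end{corollary}

\begin{proof}
On spaces of intertwiners, Kim's ${\bf T}$ is ours. His ${\bf A}$ is given by the formula of Prop.\ref{prop:A} with other choices of $d_{i^*}$ and $b_k$, so it is a multiple of ours by Schur's lemma.

Kim labels unoriented edges. Give the counterclockwise sides of a triangle with his labels $\lambda_1,\lambda_2,\lambda_1\lambda_2$ the weights $\lambda_1,\lambda_2,(\lambda_1\lambda_2)^{-1}$. His moves preserve the weights of all sides that are not flipped, and an edge can be flipped only if its two sides have inverse weights. Cut the polygon along the edges where this fails. On a connected component of his groupoid, the pieces and their weightings stay fixed. Now apply Thm.\ref{thm:main} to each piece.
\end{proof}

\subsection{Representations of the mapping class group}

Semisimple elements are dense in $G$, and images of cocharacters are dense in a torus. So some homomorphism $\psi:\C^\times\to G$ meets $G^\circ$, and then $\psi(z)\in G^\circ$ for all but finitely many $z$. For the once-punctured torus, compose $\psi$ with a very general homomorphism $H_1(\Sigma;\Z)\to\C^\times$. Every arc is non-zero in homology, so {\em all} triangulations are sane for this weighting, and every flip is represented.

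To represent the whole mapping class group on one space we use finite orbits instead. For every large prime $p$, the map $\psi$ gives a subgroup $\Z/p\subset G$ whose non-trivial elements are non-singular. Let $\mathcal{O}(\Sigma)$ be the finite set of weightings with values in $\Z/p$ that are non-trivial on some loop. We write $\V(\bg)$ for the spaces $\V(D,\bg)$, identified by Prop.\ref{prop:comparison}.

\begin{theorem}[the whole mapping class group]\label{thm:MCG}
Assume \eqref{eq:star}. Let $\Sigma$ have genus $\gamma\ge1$ and no boundary, and let $p>\max(2\gamma,3)$ be as above.
\begin{enumerate}
\item Every $\bg\in\mathcal{O}(\Sigma)$ has a sane triangulation. So $\bigoplus_{\bg\in\mathcal{O}(\Sigma)}\V(\bg)$ is a non-zero finite sum of spaces \eqref{eq:space}, on which $\MCG(\Sigma)$ acts linearly.
\item If $\gamma\ge2$, the Dehn twist along any non-separating curve acts by a non-diagonalizable operator. In particular no non-zero power of it acts by a scalar.
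\end{enumerate}
\end{theorem}

Dehn twists of infinite order are a known feature of other non-semisimple theories \cite{DGGPR}. The operator $\Theta$ below is of the kind used to study the exponent of a Hopf algebra \cite{EG}.

\begin{proof}
(1) Present $\Sigma$ as the polygon $a_1\cdots a_{2\gamma}a_1^{-1}\cdots a_{2\gamma}^{-1}$, and give each $a_j$ the value $1\in\Z/p$. The diagonals from the initial vertex have values between $2$ and $2\gamma$, so they are non-singular. Insert each further marked point in a triangle and join it to the three corners. The new weights depend on one free parameter in $\Z/p$, which has to avoid at most three values. Thus one element of $\mathcal{O}(\Sigma)$ has a sane triangulation.

The group $\MCG(\Sigma)$ is transitive on $\mathcal{O}(\Sigma)$. Indeed, it acts through $\mathrm{Sp}_{2\gamma}(\Z/p)$ transitively on the non-zero classes in $H^1(\Sigma;\Z/p)$. Also, pushing one marked point along a loop adds $\pm$ the weight of that loop to the paths that reach it from the other marked points. So (1) follows from Thm.\ref{thm:main}.

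(2) {\em Step 1: the twist on a handle.} Let $\Sigma_0$ be a torus with one hole and one marked point on its boundary edge $e$, with the trivial weighting. For a projective $\B_1$-module $W$, let $F(W)$ be its state space with $X_e=W$. This is an additive functor of $W$.

Cut $\Sigma_0$ into a pentagon with sides $e,b,a,\bar b,\bar a$, carrying $W,Y,X,Y',X'$. Through the pairings, a vector on this pentagon is an intertwiner $f:X\ot Y\to W\ot Y\ot X$. Insert the diagonal $b'$ homotopic to $ba$, and color it by $Y\ot X$. On the new triangle put the canonical element of $Y\ot X\ot X'\ot Y'$. Erasing $b'$ gives back $f$. Erasing $b$ instead gives the pentagon $e,b',a,\bar b',\bar a$, which is the image of the first one under a Dehn twist along $a$. This erasure inserts the canonical element of $X\ot X'$ in front of $Y'$. So the twist, or its inverse, acts by the natural automorphism $t_W$ of $F(W)$ that sends the class of $f$ to the class of
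$$
f\ot\id_X:\ X\ot(Y\ot X)\to W\ot(Y\ot X)\ot X.
$$

{\em Step 2: a Jordan block.} For $z\in\B_1\ot\B_1$ define $\vartheta_z:F(W)\to W$ by
$$
\vartheta_z(f)=(\id_W\ot\tr_{X\ot Y})\big((1\ot z)(1\ot\pi)f\big),
$$
where $\pi:Y\ot X\to X\ot Y$ exchanges the factors. This respects the relations of Def.\ref{def:V}, by cyclicity of the trace. For $\varphi\in\End(X)$, $\varphi'\in\End(Y)$ and $h,h'\in\B_1$, the operator
$$
\xi\ot\upsilon\ot\xi'\mapsto\textstyle\sum h\xi'\ot h'_{(1)}\varphi'\upsilon\ot h'_{(2)}\varphi\xi
$$
on $X\ot Y\ot X$ has trace $\sum\tr(hh'_{(2)}\varphi)\,\tr(h'_{(1)}\varphi')$. Therefore
$$
\vartheta_z\circ t_W=\vartheta_{\Theta z},\qquad\text{where}\quad\Theta(h\ot h')=\textstyle\sum hh'_{(2)}\ot h'_{(1)}.
$$

If $\vartheta_z=0$ for all $W$, then $z=0$. To see this, take $X=Y=\B_1$ and $W=X\ot Y\ot{}^*(Y\ot X)$, with ${}^*$ the right dual, and let $f$ be $\id_{X\ot Y}$ tensored with the coevaluation. The components of $f$ along $W$ span all linear maps $X\ot Y\to Y\ot X$, so $z$ acts by zero on $\B_1\ot\B_1$.

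Consequently, a polynomial that annihilates all $t_W$ also annihilates $\Theta$. Now $\Theta$ fixes $\B_1\ot1$ pointwise, and $\Theta(h\ot E_\alpha)=hK_\alpha\ot E_\alpha+hE_\alpha\ot1$. So
$$
(\Theta^N-1)(1\ot E_\alpha)=(1+K_\alpha+\dots+K_\alpha^{N-1})E_\alpha\ot1
$$
is a non-zero vector killed by $\Theta^N-1$. Hence no polynomial with simple roots annihilates all $t_W$.

{\em Step 3: closing the surface.} Let $\Sigma'$ have genus $\gamma-1$ and the same number of marked points as $\Sigma$. Take $\bg'\in\mathcal{O}(\Sigma')$ and a sane triangulation, and erase edges until one polygon remains. Open one corner of this polygon into a new side, and attach $\Sigma_0$ there. We obtain $\Sigma$, with a weighting $\bg\in\mathcal{O}(\Sigma)$ that is fixed by the twist along $a$.

Let $U$ be the direct sum, over the states of the remaining edges of $\Sigma'$, of the products $V_{i_1}\ot\dots\ot V_{i_m}$ over the old sides of the polygon. It is a projective $\B_1$-module. As in \eqref{eq:Yoneda} we get $\V(\bg)\cong F(U)$, and the twist acts on it by $t_U^{\pm1}$. For $\chi\in\Gamma$ we have
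$$
\Hom_\B(\chi,U)\cong\textstyle\bigoplus\Inv\big(V_{i_1}\ot\dots\ot(V_{i_m}\ot\chi^{-1})\big).
$$
This is non-zero by Thm.\ref{thm:main}(4), because the erased edges form a sane triangulation of the polygon. Over the finite dimensional Hopf algebra $\B_1$, projective and injective modules coincide. So every indecomposable projective module is a summand of $U$, and a polynomial that annihilates $t_U$ annihilates all $t_W$. By Step 2, $t_U$ is not diagonalizable. Finally, all twists along non-separating curves are conjugate.
\end{proof}

\section{Computation of the tetrahedral symmetries}

In this section we are in the odd case. Condition \eqref{eq:star} is not needed.

\subsection{The conjecture of Geer, Kashaev and Turaev}

We recall the definitions from \cite{GKT}; see also \cite[\S1.4]{GP}. The data $(V_i,b_i,d_i)_{i\in I}$ form a {\em $\Psi$-system}. This means that \eqref{eq:zigzag} holds, and that $V_i\ot V_j$ is a direct sum of copies of the $V_k$ as soon as some $M^k_{i,j}$ is non-zero. Put $H=\hat H\oplus\check H$, where
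$$
\textstyle\hat H=\bigoplus_{i,j,k}\Hom_\B(V_i\ot V_j,V_k),\qquad\check H=\bigoplus_{i,j,k}M_{i,j}^k.
$$
From now on $x$ and $y$ denote elements of the $(i,j,k)$ summands of $\hat H$ and $\check H$. These two summands are paired by $xy=\langle x,y\rangle\,\id$, which gives a non-degenerate symmetric form on $H$. We write ${}^*$ for the transpose with respect to this form. Two involutions of $H$, which exchange $\hat H$ and $\check H$, are given by
\begin{align*}
\sA x&=(1\ot x)(b_{i^*}\ot1),&\sA y&=(d_{i^*}\ot1)(1\ot y),\\
\sB x&=(x\ot1)(1\ot b_j),&\sB y&=(1\ot d_j)(y\ot1).
\end{align*}
Put $R=\sB^*\sB$ and $C=(\sA\sB)^3$. The {\em tetrahedral form} $T$ on $H^{\ot4}$ collects the matrix elements of the $6j$-symbols. It sends $x_1\ot x_2\ot y_3\ot y_4$ to the scalar $x_1(x_2\ot1)(1\ot y_3)y_4$ when this is a well-formed endomorphism of some $V_l$, and it vanishes on all other summands.

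A {\em $\widehat\Psi$-system} is a choice of invertible symmetric operators $C^{\frac12},R^{\frac12}$ that preserve each summand of $H$ and satisfy the following, where $L^{\frac12}:=\sB\sA R^{-\frac12}\sA\sB$:
\begin{gather}
(C^{\frac12})^2=C,\quad\sA C^{\frac12}\sA=\sB C^{\frac12}\sB=C^{-\frac12},\quad R^{\frac12}C^{\frac12}=C^{\frac12}R^{\frac12},\quad TC_1^{\frac12}C_2^{\frac12}=TC_3^{\frac12}C_4^{\frac12},\label{eq:ax1}\\
(R^{\frac12})^2=R,\qquad\sB R^{\frac12}\sB=R^{-\frac12},\label{eq:ax2}\\
TR_1^{\frac12}R_2^{\frac12}=TC_3^{\frac12}R_4^{\frac12},\qquad TR_1^{\frac12}L_2^{\frac12}=TR_3^{\frac12}L_4^{\frac12},\qquad TL_1^{\frac12}=TC_2^{\frac12}L_3^{\frac12}L_4^{\frac12}.\label{eq:ax3}
\end{gather}
The invariants of \cite{GKT} require two more things.
\begin{itemize}
\item[(a)] The operator $\mathsf q:=R^{\frac12}\sB L^{\frac12}\sB L^{-\frac12}C^{-\frac12}$, which controls the commutation of $L^{\frac12}$ and $R^{\frac12}$, is a constant $\tilde q$ on $\hat H$ and $\tilde q^{-1}$ on $\check H$, at least after composition with the tetrahedral forms.
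\item[(b)] The system is graded by a group $G$, with finite sets $I_g$, compatibly with duals and tensor products. Every finite subset of $G$ has a translate on which all $I_g$ are non-empty. There is a function $\mathsf b$ on $I$ with $\mathsf b(i^*)=\mathsf b(i)$ and $\mathsf b(k)=\sum_{i\in I_g,\,j\in I_h}\mathsf b(i)\mathsf b(j)\dim M_{i,j}^k$ whenever $k\in I_{gh}$ and $I_g,I_h$ are non-empty.
\end{itemize}
For Borel subalgebras, the conjecture of \cite{GKT} asks for a $\widehat\Psi$-system with (a) and (b).

\subsection{The operator $R$}

Put $\delta=(1-N)\rho\in Q$ and $\omega=K_\delta$, so that $\omega^2=\kappa$. For $f\in\End(V_i)$ define $f^t\in\End(V_{i^*})$ by $d_i(f\ot1)=d_i(1\ot f^t)$. Then
\begin{equation}\label{eq:transpose}
(1\ot f)b_{i^*}=(f^t\ot1)b_{i^*},\qquad h^t=S(h)\quad(h\in\B),\qquad f^{tt}=\kappa f\kappa^{-1}.
\end{equation}
Say that $f$ has {\em type} $\beta\in Q$ if it is an intertwiner $V_i\to\chi_\beta\ot V_i$. This means
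$$
fK_\mu=q^{(\mu,\beta)}K_\mu f,\qquad fE_\alpha=E_\alpha f.
$$

In the next lemma, the first formula is the partial trace property of a twisted trace \cite{GKP,FG}. The second is a form of Radford's formula for the coproduct of an integral \cite{Rad,Vir}. We prove both directly, since we need the exact constants.

\begin{lemma}[computation of $R$]\label{lem:u}
There are invertible $u_i\in\End(V_i)$ of type $2\delta$ such that
$$
Rx=u_k^{-1}x(u_i\ot1),\qquad u_{i^*}^{\,t}=\kappa u_i.
$$
\end{lemma}

\begin{proof}
Choose $\Omega$ containing $2\delta$. Put $E_{\rm top}=\prod_\beta E_\beta^{N-1}$ and $J=\sum_{\mu\in\Omega}K_\mu E_{\rm top}$. The degree $-2\delta$ of $J$ is the top degree of $\B_1$. So in $\B_1$ we have $hJ=\varepsilon(h)J$ and $Jh=\chi_{2\delta}(h)J$, where $\varepsilon$ is the counit. Left integrals are unique up to scalar. Hence $JU=\Inv(U)$ for $U=\B_1$, and so for every projective $\B_1$-module $U$.

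Apply this to $\End(V_i)=V_i\ot V_i^*$, whose invariants are the scalars. We get a unique $u_i\neq0$ with
\begin{equation}\label{eq:defu}
\textstyle\sum J_{(1)}\,v\,S(J_{(2)})=\tr(\kappa u_iv)\,\id\qquad(v\in\End(V_i)).
\end{equation}
The relation $Jh=\chi_{2\delta}(h)J$ gives $\sum S^{-1}(h_{(2)})u_ih_{(1)}=\chi_{2\delta}(h)u_i$, and hence $u_ih=\sum\chi_{2\delta}(h_{(1)})h_{(2)}u_i$. So $u_i$ has type $2\delta$, and it is invertible by Schur's lemma.

{\em The first formula.} The map $v\mapsto x(v\ot1)y$ from $\End(V_i)$ to $\End(V_k)$ is an intertwiner, so it commutes with $J$. Thus
$$
\tr(\kappa u_iv)\,\langle x,y\rangle=\tr\big(\kappa u_kx(v\ot1)y\big).
$$
Replace $x$ by the intertwiner $x'=u_k^{-1}x(u_i\ot1)$ and use $y\kappa=(\kappa\ot\kappa)y$. This gives
$$
\tr(\kappa u_iv)\,\langle x',y\rangle=\tr\big((u_iv\kappa\ot\kappa)\,yx\big).
$$
By Lem.\ref{lem:pairings}, $(\id\ot\tr)((1\ot\kappa)yx)=\sB y\circ\sB x=\langle\sB x,\sB y\rangle\,\id$. So the right side is $\tr(\kappa u_iv)\langle Rx,y\rangle$, and $x'=Rx$.

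{\em The second formula.} For $g\in G^\circ$, let $\varphi_g$ be the functional on $\B_g$ that takes the coefficient of $\kappa E_{\rm top}$ in the basis of Prop.\ref{prop:DKP}. It kills the image of every homogeneous element of $\B$ whose degree has smaller height than $-2\delta$. Now $\Delta E_{\rm top}$ equals $E_{\rm top}\ot\kappa^{-1}+1\ot E_{\rm top}$ plus terms in which both factors have smaller height. Therefore
\begin{equation}\label{eq:phiJ}
\textstyle\sum\varphi_g(J_{(1)})\,S(J_{(2)})=1,\qquad\sum J_{(1)}\,\varphi_{g^{-1}}(J_{(2)})=\kappa.
\end{equation}
Write $\varphi_g(h)=\sum_{i\in I_g}\tr_{V_i}(m_ih)$ with $m_i\in\End(V_i)$. Then $\varphi_{g^{-1}}(h)=\sum_{i\in I_g}\tr_{V_i}(m_{i^*}^tS(h))$.

For $i\ne i'$ in $I_g$, the element $J$ kills $V_i\ot V_{i'}^*$, which has no invariants. So $\sum J_{(1)}\ot S(J_{(2)})$ vanishes in $\End(V_i)\ot\End(V_{i'})$. In $\End(V_i)\ot\End(V_i)$ it has, by \eqref{eq:defu}, the matrix entries $\sum(J_{(1)})_{ab}\,S(J_{(2)})_{a'b'}=(\kappa u_i)_{a'b}\,\id_{ab'}$. Hence on $V_i$ the equations \eqref{eq:phiJ} read
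$$
\kappa u_im_i=1,\qquad m_{i^*}^t\,\kappa u_i=\kappa.
$$
The first, applied to $i^*$, gives $m_{i^*}^t=\kappa(u_{i^*}^t)^{-1}$. The second then gives $u_{i^*}^t=\kappa u_i$.
\end{proof}

\subsection{Square roots}

A square root of $u_i$ has a sign ambiguity, and \eqref{eq:ax3} needs the signs for $i$ and $i^*$ to be matched. For $i=i^*$ there is no freedom, so we need the following fact.

\begin{lemma}[a universal sign]\label{lem:sign}
There is $\sigma\in\{\pm1\}$ such that $\det(\omega|V_i)=\sigma$ for all $i\in I$ with $i=i^*$.
\end{lemma}

\begin{proof}
Let $i=i^*$ have weight $g$. Then $g^2=1$, so $\epsilon(\mu):=K_\mu^N(g)$ is a homomorphism $\Lambda\to\{\pm1\}$. We saw in Lem.\ref{lem:pairings} that $\det(\omega|V_i)=\pm1$. As $N$ and $n$ are odd, $\det(\omega|V_i)=\det(\omega^N|V_i)=\epsilon(\delta)$. The antipode induces a linear automorphism $S_g$ of $\B_g$, whose determinant we compute in two ways.

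First, filter $\B_g$ by the height of the degree. By Prop.\ref{prop:DKP}, the associated graded map of $S_g$ is $S_{g_0}$, where $g_0$ agrees with $g$ on the $K_\mu^N$ and vanishes on the $E_\beta^N$. The automorphism $K_\mu\mapsto\epsilon(\mu)K_\mu$, $E_\alpha\mapsto E_\alpha$ of the algebra $\B$ induces an isomorphism $\B_1\to\B_{g_0}$. In degree $\beta$ it commutes with $S$ up to the factor $\epsilon(\beta)$. The degrees of the $N^{\nu+r}$ basis monomials add up to $-N^{\nu+r}\delta$. Hence $\det S_g=\epsilon(\delta)\det S_1$.

Second, let $f$ be the number of self-dual elements of $I_g$. On a self-dual block of $\B_g$, the map $S_g$ is a transposition followed by a conjugation, with determinant $(-1)^{n(n-1)/2}$. On a pair of blocks that it exchanges, its determinant is $-1$, because $S^2$ is inner and $n$ is odd. So $\det S_g$ depends only on $f$.

It remains to see that $f$ does not depend on $g$. The $Z$-linear automorphisms $h\mapsto\sum\chi(h_{(1)})h_{(2)}$, for $\chi\in\Gamma$, act on the connected covering of Lem.\ref{lem:fibers}. By Lem.\ref{lem:transitive} they are transitive on its fibers, so the covering is Galois. The antipode induces the involution $j\mapsto j^*$ of the covering space, which covers the inversion of $G^\circ$ and so normalizes the deck group. A deck transformation takes $i$ to a self-dual element exactly when it commutes with this involution. So $f$ is the order of a fixed subgroup of the deck group.
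\end{proof}

The integer $(\delta,\delta)$ is even. We put $\eta:=\sigma q^{(\delta,\delta)/2}$.

\begin{lemma}[compatible square roots]\label{lem:s}
There are $s_i\in\End(V_i)$ of type $\delta$ with $s_i^2=u_i$ and $s_i^t=\eta^{-1}\omega s_{i^*}$ for all $i\in I$.
\end{lemma}

\begin{proof}
The operator $u_i^N$ has type $0$, so it is a scalar. Hence a multiple of $u_i^{(N+1)/2}$ is a square root $s$ of $u_i$ of type $\delta$. By Schur's lemma such a root is unique up to sign. Note that $s\omega=\eta^2\omega s$.

Put $s'=\eta\omega^{-1}s^t\in\End(V_{i^*})$. Transposing the relations that define type $\delta$ gives $s^tK_\mu=q^{(\mu,\delta)}K_\mu s^t$ and $s^tE_\alpha=q^{(\alpha,\delta)}E_\alpha s^t$. So $s'$ has type $\delta$, and $(s')^2=\kappa^{-1}u_i^t=u_{i^*}$ by Lem.\ref{lem:u}. By \eqref{eq:transpose}, $s''=\eta^2\omega s\omega^{-1}=s$. Thus if $i\ne i^*$, we may choose $s_i$ for one member of the pair and put $s_{i^*}=s_i'$.

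If $i=i^*$, then $s'=\epsilon s$ with $\epsilon=\pm1$. Taking determinants and using Lem.\ref{lem:sign}, we get $\epsilon=\eta^n\sigma=q^{n(\delta,\delta)/2}$. The right side has odd order, so $\epsilon=1$.
\end{proof}

\subsection{The $\widehat\Psi$-system}

\begin{theorem}[the conjecture of \cite{GKT} for Borel subalgebras]\label{thm:GKT}
Let $\mathfrak{g}$ be any simple Lie algebra, and let $q$ have odd order $N\geq3$, prime to $3$ in type $G_2$. The operators
$$
C^{\frac12}=\id,\qquad R^{\frac12}x=s_k^{-1}x(s_i\ot1),\qquad R^{\frac12}y=(s_i\ot1)\,y\,s_k^{-1}
$$
make $(V_i,b_i,d_i)_{i\in I}$ a $\widehat\Psi$-system. It satisfies {\rm(a)} and {\rm(b)}, with
$$
\tilde q=\eta^{-1}=\sigma\,q^{-(N-1)^2(\rho,\rho)/2},\qquad\mathsf b=1/(cn).
$$
\end{theorem}

\begin{proof}
We drop the subscripts of $s$. By Prop.\ref{prop:A}, $\sB\sA={\bf A}$ on $\check H$, so $C=\id$ there. Conjugating by $\sA$ gives $C=\id$ on $\hat H$. Hence \eqref{eq:ax1} holds.

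All $s_i$ have the same type, so $R^{\frac12}x$ and $R^{\frac12}y$ are intertwiners. The operator $R^{\frac12}$ is symmetric, since $s^{-1}x(s\ot1)y$ and $x(s\ot1)ys^{-1}$ are conjugate scalars. Its square is $R$ on $\hat H$ by Lem.\ref{lem:u}, and on $\check H$ by symmetry. Moreover
$$
\sB R^{\frac12}x=(s^{-1}\ot1)(\sB x)s=R^{-\frac12}\sB x,\qquad
\sB R^{\frac12}y=s(\sB y)(s^{-1}\ot1)=R^{-\frac12}\sB y.
$$
This proves \eqref{eq:ax2}.

Put $\tilde s=\eta s\omega$. By Lem.\ref{lem:s} we have $s^t=\eta^{-1}\omega s$ and $\tilde s^{\,t}=s$. Moving $s$ across $b$ or $d$ by transposition, we find
\begin{equation}\label{eq:ARA}
\sA R^{\frac12}\sA x=x(\tilde s\ot s^{-1}),\qquad\sA R^{\frac12}\sA y=(s^t\ot s^{-1})y.
\end{equation}
Apply the inverse of this operator to $\sB x$ and $\sB y$, and move the second tensor factor across $b$ or $d$ again. This gives $L^{\frac12}x=(s^t)^{-1}x(1\ot s^t)$ and $L^{\frac12}y=(1\ot\tilde s)y\tilde s^{-1}$. Since $x$ and $y$ intertwine $\omega$ with $\omega\ot\omega$, these become
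\begin{equation}\label{eq:L}
L^{\frac12}x=s^{-1}x(\omega^{-1}\ot s),\qquad L^{\frac12}y=(\omega^{-1}\ot s)\,y\,s^{-1}.
\end{equation}
Now evaluate the three equations \eqref{eq:ax3} on $x_1\ot x_2\ot y_3\ot y_4$. In each of them, both sides equal the scalar $s^{-1}x_1(x_2\ot1)\,O\,(1\ot y_3)y_4$, where $O$ is respectively
$$
s\ot1\ot1,\qquad\omega^{-1}\ot s\ot1,\qquad\omega^{-1}\ot\omega^{-1}\ot s.
$$
So we have a $\widehat\Psi$-system.

For (a), note that $\sB L^{\frac12}\sB=\sA R^{-\frac12}\sA$. By \eqref{eq:ARA} and \eqref{eq:L},
$$
\sA R^{-\frac12}\sA L^{-\frac12}x=\eta^{-1}s\,x(s^{-1}\ot1),\qquad
\sA R^{-\frac12}\sA L^{-\frac12}y=\eta\,(s^{-1}\ot1)\,y\,s.
$$
Hence $\mathsf qx=\eta^{-1}x$ and $\mathsf qy=\eta y$.

For (b), use the grading by weights, with $I_g$ empty for singular $g$. Finitely many translates of the dense open set $G^\circ$ have a common point, since $G$ is irreducible. By \eqref{eq:sum} we have $\sum_{i,j}\dim M_{i,j}^k=cn$, so the constant $1/(cn)$ serves as $\mathsf b$.
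\end{proof}

By the main construction of \cite{GKT}, every quantum Borel algebra in Thm.\ref{thm:GKT} therefore gives a state sum invariant, defined up to powers of $\tilde q$. Its input is a closed connected oriented $3$-manifold $Y$, a non-empty link in $Y$, a conjugacy class of homomorphisms $\pi_1(Y)\to G$, and a class in $H^1(Y;\Z/2)$.

\section{Discussion}

\subsection{On the parameters}

As in \cite{Kim}, our parameters are flat connections for a Borel group. Those of \cite{Ish1,Ish2} lie over framed $\mathrm{PGL}_2$ local systems. So in rank one, neither Thm.\ref{thm:main} nor Ishibashi's theorem contains the other. We do not know whether his representations can be made linear for all of his parameters.

\subsection{On formulas in higher rank}

In \cite{Kim} the operator ${\bf T}$ is expressed through one cyclic quantum dilogarithm. In higher rank one expects a product of such factors, following the sequence of cluster mutations that realizes a flip. We have not proved such a formula, and none of our proofs needs one. It would relate the spaces \eqref{eq:space} to quantum higher Teichm\"uller spaces, and it would help in evaluating the invariants that come from Thm.\ref{thm:GKT}.

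\end{document}
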